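\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Determination of quasilinear equations]{Determination of quasilinear Schr\"odinger equations \\ from the scattering map}
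\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the small-data scattering map determines both the principal part and the derivative nonlinearity of a gauge-invariant quasilinear Schr\"odinger equation, up to a change of the unknown, at the amplitudes reached by the data. The result holds in every dimension. The nonlinearity is polynomial in the gradient, but its coefficients and the metric are arbitrary smooth functions of the solution. Finitely many scalar functions of one variable suffice as data, and in dimensions two and higher no outgoing phase needs to be measured. The proof replaces the Born approximation by an exact identity, which we turn into a system of Abel integral equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns quasilinear Schr\"odinger equations
\begin{equation}\label{qls}
i\partial_t u + g^{jl}(u,\nabla u)\,\partial_j\partial_l u = F(u,\nabla u),
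\end{equation}
where $u:\R\times\R^d\to\C$, $d\geq1$, and repeated indices are summed. Under the hypotheses below, each small Schwartz function $u_-$ gives rise to a global solution $u$ and a state $u_+$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{L^2}=0.
\]
The \emph{scattering map} is $S:u_-\mapsto u_+$. Killip, Murphy, and Visan \cite{KMV1,KMV2} proved that $S$ determines a general semilinear nonlinearity without derivatives. We ask whether it determines the equation when the nonlinearity contains derivatives and enters the principal part.

Throughout, $p=2$ if $d\geq2$ and $p=4$ if $d=1$. This is the least even power for which $|u|^pu$ is short range.

\begin{definition}\label{D}
Let $g$ and $F$ be smooth functions of $z\in\C\times\C^d$, in the real sense, with $g$ taking values in the real symmetric matrices and $F$ in $\C$. The pair $(g,F)$ is \emph{admissible} if
\[
g(e^{i\vartheta}z)=g(z)\qtq{and}F(e^{i\vartheta}z)=e^{i\vartheta}F(z)\qtq{for all}\vartheta\in\R,
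\]
and $g(z)=I+O(|z|^p)$, $F(z)=O(|z|^{p+1})$ as $z\to0$. It has \emph{degree $D\geq2$} if, in addition, $g$ depends only on $u$ and $F$ is a polynomial of degree at most $D$ in $(\nabla u,\nabla\bar u)$ whose coefficients are smooth functions of $u$.
\end{definition}

We assume no analyticity in $u$, no conservation law, and no rotational symmetry. Degree two already covers the cubic, gauge-invariant equations of the form (QNLS) in \cite{IT} when $d\geq2$. It includes Schr\"odinger maps into rotationally symmetric surfaces.

Let $\|f\|_{\Sigma^k}=\sum_{|\alpha|+|\beta|\leq k}\|x^\alpha\partial^\beta f\|_{L^2}$ and $B_\eta=\{f\in\Sch(\R^d):\|f\|_{\Sigma^k}<\eta\}$. Theorem~\ref{T:scatter} defines $S$ on $B_\eta$ for $k$ large and $\eta$ small. Here is our main result.

\begin{theorem}[The scattering map determines the equation]\label{T}
Given $d\geq1$ and $D\geq2$, there exist $k$ and $c>0$ with the following property. Let $(g_1,F_1)$ and $(g_2,F_2)$ be admissible of degree $D$, and let $\eta>0$ be sufficiently small. If $S_1=S_2$ on $B_\eta$, then
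\[
g_1(u)=g_2(u)\qtq{and}F_1(u,q)=F_2(u,q)\qtq{for all}|u|\leq c\eta,\ q\in\C^d.
\]
\end{theorem}

The range of $u$ is optimal up to the value of $c$. Indeed, solutions with data in $B_\eta$ satisfy $|u|\lesssim\eta$, so $S|_{B_\eta}$ does not depend on the equation at larger amplitudes.

The proof uses very little of the scattering map.

\begin{definition}\label{D:exp}
An \emph{experiment} is a pair of Schwartz functions $(f,\phi)$. If $d\geq2$, we require that $\phi=-i\mu(-i\nabla)f$ for a specified real-valued $\mu\in\Sch(\R^d)$. Its \emph{outcome} at amplitude $r>0$ is the number
\[
\Im\int S(rf)\,\bar\phi\,dx\quad\text{if }d=1,\qquad\qquad \int\mu\,\bigl|\widehat{S(rf)}\bigr|^2\,d\xi\quad\text{if }d\geq2.
\]
\end{definition}

\begin{theorem}[Finitely many experiments suffice]\label{T2}
Given $d$ and $D$, there is a finite list of experiments with the following property. For any two admissible pairs of degree $D$, there is $r_*>0$ such that, if $0<r_0\leq r_*$ and the outcomes of these experiments agree for $0<r<r_0$, then the two pairs agree for $|u|\leq r_0/2$.
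\end{theorem}

Thus finitely many unknown functions of one variable are determined by finitely many measured functions of one variable. When $d\geq2$, only the outgoing momentum distribution is measured. In particular, an equation of finite degree for which $|\widehat{u_+}|=|\widehat{u_-}|$ for all small data must be linear near $u=0$.

Uniqueness fails once second derivatives of $\bar u$ are allowed, as in
\begin{equation}\label{qls2}
i\partial_tu+g^{jl}(u)\bigl[\partial_j\partial_lu+\beta(|u|^2)u^2\,\partial_j\partial_l\bar u\bigr]=F(u,\nabla u).
\end{equation}
Here $(g,F)$ is admissible of finite degree, and $\beta$ is smooth and complex-valued with $\beta(|u|^2)u^2=O(|u|^p)$. The reason is that a change of the unknown
\begin{equation}\label{gauge}
u\mapsto T(u)=e^{\varphi(|u|^2)}u,\qtq{with $\varphi$ smooth and}\varphi(|u|^2)=O(|u|^p),
\end{equation}
does not affect the asymptotic states. This is a classical counterpart of the equivalence theorem of field theory \cite{KOS}. We prove the converse.

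\begin{corollary}\label{C:gauge}
Two equations of the form \eqref{qls2} have the same scattering map near zero if and only if a change of unknown \eqref{gauge} transforms one into the other near $u=0$.
\end{corollary}

The ambiguity disappears for the Schr\"odinger form of the Euler--Korteweg system,
\begin{equation}\label{EK}
i\partial_tu+\Delta u+\bigl[K(\lambda)\Delta\lambda+\tfrac12K'(\lambda)|\nabla\lambda|^2\bigr]u=\rho(\lambda)u,\qquad\lambda=|u|^2,
\end{equation}
which also models superfluid films and laser propagation in plasmas; see \cite{BDD,dBHS}.

\begin{corollary}\label{C:EK}
Let $d\geq2$, and let $K,\rho$ be smooth and real-valued with $\rho(0)=0$. The scattering map of \eqref{EK} determines $K$ and $\rho$ near $\lambda=0$.
\end{corollary}

These results have limits. For admissible pairs that are not of finite degree, we determine only the Taylor series at the origin (Proposition~\ref{P:Taylor}). This settles the real-analytic case, but leaves open a general smooth dependence on $\nabla u$. We also do not treat coefficients depending on $(t,x)$, so Theorem~\ref{T} does not contain the result of \cite{KMV2}.

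Let us describe earlier work. The recovery of Taylor coefficients and of power-type nonlinearities from small-amplitude expansions goes back to Morawetz and Strauss \cite{MS,Strauss}; see also \cite{CG,Weder}. General non-analytic nonlinearities were treated for wave equations in \cite{SUW,HKV} and for Schr\"odinger equations in \cite{KMV1,KMV2}. Later developments include stability and modified scattering \cite{CM1,CM2}, nonlocal nonlinearities \cite{CKMV}, high-velocity limits \cite{MZ}, and large data \cite{Sun}. All of these concern semilinear equations. Nathe and S\'a Barreto \cite{NS} study semilinear wave equations with null forms, and Jia \cite{Jia} studies the recovery of a metric in the linear Schr\"odinger equation. We know of no earlier result that determines a non-analytic quasilinear Schr\"odinger equation from its scattering map.

The closest work is \cite{KMV2}. From it we take the idea of varying the amplitude of a Gaussian and deconvolving against its distribution function. In that paper the data are concentrated at fixed amplitude, which makes the Born approximation exact in the limit. This cannot be done for \eqref{qls}, because the term $g^{jl}(u)\partial_j\partial_lu$ scales like the Laplacian. Taking the amplitude small does not suffice either. Two equations may share a cubic term and differ by $e^{-1/|u|^2}u$, and this difference is invisible at every order of the Born series.

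We therefore keep the nonlinear flow. An identity in the spirit of Alessandrini \cite{Al} and Stefanov--Uhlmann \cite{SU} shows that the difference of the two nonlinearities, evaluated on a true solution, is orthogonal to the solutions of a linear equation. Expanding in the amplitude shows that this difference vanishes to infinite order at $u=0$. We then regard the identity as an integral equation in the variable $\log|u|$. It is no longer a convolution, so the Beurling--Lax argument of \cite{KMV1,KMV2} is unavailable. However, its kernel has an Abel singularity, produced by the maximum of $|u|$. A similar structure underlies the inversion of rotation-invariant Radon transforms \cite{Quinto}.

Two points remain. The metric and the gradient terms produce singularities of different orders, and we must show that suitable experiments separate them. Also, we have no control on the level sets of $|u|$ in the far tail of the solution. There we accept a loss of derivatives, which is affordable because the tail only sees a higher power of the amplitude.

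Section~\ref{S:prelim} contains linear estimates and a uniqueness lemma for Abel systems. Section~\ref{S:scatter} constructs the scattering map. Section~\ref{S:Reduction} derives the integral equation, and Section~\ref{S:Deconvolution} solves it, proving Theorems~\ref{T} and~\ref{T2}. The corollaries are proved in Section~\ref{S:gauge}.

\section{Preliminaries}\label{S:prelim}

We write $L=i\partial_t+\Delta$, $\langle f,g\rangle=\int f\bar g\,dx$, $\jt=(1+t^2)^{1/2}$, and $G:M=G^{jl}M_{jl}$. The symbol $\nabla$ denotes the spatial gradient, and the Fourier transform is unitary. Constants may depend on the equations and on the experiments, but not on the amplitude $r$.

\subsection{Linear estimates}
Let $R=(\jt^2+|x|^2)^{1/2}$ and $\omega=\jt^{1/2}R^{-3/2}$. Then
\[
\omega^2=\jt^{-2}\langle x/\jt\rangle^{-3}\qtq{and}|\partial_x^\alpha\omega|\lesssim\omega\leq\jt^{-1}.
\]
We use the spaces
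\[
\|w\|_X=\|w\|_{L_t^\infty L_x^2}+\|\omega w\|_{L_t^2H_x^{1/2}}\qtq{and}Y=L_t^1L_x^2+\omega L_t^2H_x^{-1/2}.
\]
A coefficient is \emph{$(\eps,n)$-small} if its spatial derivatives of order at most $n$ are bounded by $\eps\omega^2$. Consider operators
\begin{equation}\label{P}
Pw=i\partial_tw+G:\nabla^2w+\mathcal B\cdot\nabla w+\mathcal Cw,
\end{equation}
where $G(t,x)$ is real and symmetric, and $\mathcal B^j(t,x)$, $\mathcal C(t,x)$ are real-linear maps on $\C$. We call $P$ $(\eps,n)$-small if $G-I$, $\mathcal B$, and $\mathcal C$ are. Bounded Lipschitz functions are multipliers on $H^{\pm1/2}$, so $(\eps,1)$-small coefficients satisfy
\begin{equation}\label{XY}
\|\mathcal B\cdot\nabla w+\mathcal Cw\|_Y\lesssim\eps\|w\|_X.
\end{equation}

The next estimate uses the method of Doi \cite{Doi}, with a time-dependent weight.

\begin{lemma}\label{L:Doi}
There exist $\eps_0,n_0$, depending only on $d$, such that if $P$ is $(\eps_0,n_0)$-small, then
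\[
\|w\|_X\lesssim\|w(t_0)\|_{L^2}+\|Pw\|_Y
\]
on any compact time interval with endpoint $t_0$, for all $w\in C_tH^2\cap C^1_tL^2$. The constant does not depend on the interval.
\end{lemma}

\begin{proof}
Let $\mathcal G=\partial_jG^{jl}\partial_l$ and $h=i\partial_tw+\mathcal Gw$. By \eqref{XY}, $\|h\|_Y\leq\|Pw\|_Y+C\eps_0\|w\|_X$. Let $Q$ be the Weyl quantization of
\[
q=\jt^{-1}\langle\xi\rangle^{-1}\xi\cdot\nabla R.
\]
The $S^0_{1,0}$ seminorms of $q$ are $O(\jt^{-1})$, and those of $\partial_tq$ and $\nabla_xq$ are $O(\jt^{-2})$. Since $\nabla^2R\geq\jt^2R^{-3}I$, the principal symbol of $i[Q,\mathcal G]$ satisfies
\[
2G\xi\cdot\nabla_xq-\nabla_x(G\xi\cdot\xi)\cdot\nabla_\xi q\geq(2-C\eps_0)\omega^2\langle\xi\rangle-2\omega^2.
\]
The $S^1_{1,0}$ seminorms of this symbol and the $L^2$ operator norm of the remainder are $O(\jt^{-2})$. The sharp G\aa rding inequality \cite[Theorem~18.1.14]{Hor} says that an operator with nonnegative symbol in $S^1_{1,0}$ is bounded below on $L^2$, with a constant controlled by finitely many seminorms. It gives
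\[
\langle i[Q,\mathcal G]w,w\rangle\geq\|\omega w\|_{H^{1/2}}^2-C\jt^{-2}\|w\|_{L^2}^2.
\]
Fix $\delta>0$ with $\delta\|Q\|\leq\frac12$, and put $E_\pm=\langle(1\mp\delta Q)w,w\rangle$. Then
\[
\pm\partial_tE_\pm+\delta\|\omega w\|_{H^{1/2}}^2\leq C\jt^{-2}E_\pm+2|\langle h,(1\mp\delta Q)w\rangle|.
\]
The commutator $[\omega,Q]$ maps $L^2$ to $H^1$ with norm $O(\jt^{-1})$, so $\|Qw\|_X\lesssim\|w\|_X$. Gronwall's inequality, applied forward or backward in time, now yields $\|w\|_X^2\lesssim\|w(t_0)\|_{L^2}^2+\|h\|_Y\|w\|_X$. The claim follows for $\eps_0$ small.
\end{proof}

If $G-I$, $\mathcal B$, and $\mathcal C$ are also smooth and Schwartz in $x$, then the Cauchy problem for $P$ is solvable in $C_t\Sch$ on bounded intervals. This is standard. The operator $\mathcal G$ is self-adjoint, and the lower-order terms are added by a Neumann series, using \eqref{XY}. Higher regularity needs no further smallness, because $[P,\mathcal G^n]$ has order $2n$. Powers of $x$ are then controlled inductively.

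\begin{lemma}\label{L:final}
Let $j\geq4$, and let $P$ be $(\eps,n_0+j)$-small, with $\eps$ small depending on $d$ and $j$. For each $\phi\in H^j$ there is a solution of $Pv=0$ with $\|v\|_{L_t^\infty H^j}\lesssim\|\phi\|_{H^j}$ and
\[
\|v(t)-e^{it\Delta}\phi\|_{H^{j-2}}\lesssim\eps\|\phi\|_{H^j}\int_t^\infty\langle s\rangle^{-2}\,ds.
\]
\end{lemma}

\begin{proof}
First let the coefficients and $\phi$ be as in the preceding paragraph, and solve on $[-T,T]$ with $v(T)=e^{iT\Delta}\phi$. Apply Lemma~\ref{L:Doi} to $\partial^\alpha v$ for $|\alpha|\leq j$. The commutators are absorbed by \eqref{XY}, and we obtain the first bound. Hence $\|Lv(t)\|_{H^{j-2}}\lesssim\eps\jt^{-2}\|\phi\|_{H^j}$, and the Duhamel formula gives the second. The bounds are uniform, so by taking weak limits we may remove the regularity assumptions and send $T\to\infty$.
\end{proof}

\subsection{Systems of Abel equations}
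A smooth function on a half-line $(-\infty,b_0]$ is \emph{flat} if each of its derivatives is $O(e^{Na})$ as $a\to-\infty$, for every $N$. Note that the following lemma requires no regularity of the kernel in $b$.

\begin{lemma}\label{L:Abel}
Let $b_0<0$, $\sigma>0$, and $0<\nu_1,\dots,\nu_M<n$, with $n$ an integer. Let $h:(-\infty,b_0]\to\R^M$ be flat. Suppose that for each $b\leq b_0$ there is an $M\times M$ matrix function $\kappa(b;\cdot)\in C^{n+1}([0,\infty))$ such that, with $C$ independent of $b$,
\[
\|\kappa(b;0)^{-1}\|\leq C,\qquad\|\partial_\tau^l\kappa(b;\tau)\|\leq Ce^{C\tau}\quad\text{for }l\leq n+1,
\]
and, for each $i$,
\begin{equation}\label{Abel}
\biggl|\sum_{\ell=1}^M\int_0^\infty\kappa_{i\ell}(b;\tau)\,\tau^{\nu_\ell-1}h_\ell(b-\tau)\,d\tau\biggr|\leq C\sup_{a\leq(1+\sigma)b}e^{-Ca}|h(a)|.
\end{equation}
Then $h\equiv0$.
\end{lemma}

\begin{proof}
Let $k_\nu(\tau)=\tau_+^{\nu-1}/\Gamma(\nu)$, so that $k_\nu*k_{\nu'}=k_{\nu+\nu'}$. Define the flat functions $w_\ell=k_{\nu_\ell}*h_\ell$.

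Fix $b,i,\ell$ and suppress them from the notation. Write $\kappa(\tau)=\kappa(0)+\tau\kappa_1(\tau)$. Then
\[
k_{n-\nu}*(\tau_+^\nu\kappa_1)=\tau_+^n\kappa_2,\qtq{where}\kappa_2(\tau)=\tfrac1{\Gamma(n-\nu)}\int_0^1(1-s)^{n-\nu-1}s^\nu\kappa_1(s\tau)\,ds.
\]
The function $\varrho=\partial_\tau^n(\tau_+^n\kappa_2)$ satisfies $|\varrho|\lesssim e^{C\tau}$ and $k_\nu*\varrho=\tau_+^\nu\kappa_1$, where from now on $C$ may increase from line to line. The corresponding integral in \eqref{Abel} therefore equals
\[
\Gamma(\nu)\kappa(0)w(b)+\int_0^\infty\varrho(\tau)w(b-\tau)\,d\tau.
\]
Inverting $\kappa(b;0)$, we obtain
\begin{equation}\label{Volterra}
|w(b)|\leq C\int_0^\infty e^{C\tau}|w(b-\tau)|\,d\tau+C\sup_{a\leq(1+\sigma)b}e^{-Ca}|h(a)|.
\end{equation}

Suppose $w\not\equiv0$, and let $W(s)=\sup_{b\leq b_0}e^{-sb}|w(b)|$. This is finite by flatness. Since $b_0<0$, we have $W(s)\geq1$ for large $s$. For such $s\geq1$, the function $U_\ell=k_n*h_\ell=k_{n-\nu_\ell}*w_\ell$ satisfies $|U_\ell(a)|\leq W(s)e^{sa}$. All its derivatives are bounded, and $U_\ell^{(n)}=h_\ell$. We apply the Landau--Kolmogorov inequality
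\[
\|U^{(n)}\|_\infty\lesssim_N\|U\|_\infty^{1-\eps}\|U^{(N)}\|_\infty^{\eps},\qquad\eps=n/N,
\]
on the half-line $(-\infty,a]$. It gives $|h(a)|\lesssim_NW(s)e^{(1-\eps)sa}$, uniformly in $s$.

Fix $N$ so large that $(1-\eps)(1+\sigma)=1+2\sigma'$ with $\sigma'>0$. For large $s$, the last term in \eqref{Volterra} is then at most $CW(s)e^{(1+\sigma')sb}$. Consequently
\[
W(s)\leq\Bigl[\frac{C}{s-C}+Ce^{\sigma'sb_0}\Bigr]W(s),
\]
which is false for large $s$. Thus $w\equiv0$, and so $h\equiv0$.
\end{proof}

\section{Small-data scattering}\label{S:scatter}

The Cauchy problem for \eqref{qls} is well understood; see \cite{KPV,MMT} for local results and \cite{Chihara,dBHS,IT} for global ones. We need to prescribe the state at $t=-\infty$ and to control weights, so we include a proof by the standard vector field method.

Write $\bu=(u,\nabla u)$, so that \eqref{qls} reads
\[
Lu=\N(\bu,\nabla^2u):=F(\bu)-(g(\bu)-I):\nabla^2u.
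\]
Let $Z$ denote any of the operators $\partial_l$ and $J_l=ix_l-2t\partial_l$. These commute with $L$, and their mutual commutators are constants. Set
\[
\|u(t)\|_k=\sum_{|\alpha|\leq k}\|Z^\alpha u(t)\|_{L^2}\approx\|e^{-it\Delta}u(t)\|_{\Sigma^k}.
\]
The dispersive estimate, Sobolev embedding, and the identity $ix_l=J_l+2t\partial_l$ give
\begin{equation}\label{decay}
|u(t,x)|\lesssim\jt^{-d/2}\langle x/\jt\rangle^{-2}\|u(t)\|_{d+2}.
\end{equation}
As $pd\geq4$, a product of $p$ functions obeying such a bound is $O(\omega^2)$.

\begin{theorem}[Small-data scattering]\label{T:scatter}
Let $(g,F)$ be admissible, and let $k$ be sufficiently large depending on $d$. There is $C_0$ such that the following holds for small $\eta$. For each $f\in B_\eta$ there is a unique global solution of \eqref{qls} with $\sup_t\|u(t)\|_k\leq C_0\eta$ and $\|u(t)-e^{it\Delta}f\|_{L^2}\to0$ as $t\to-\infty$. It satisfies
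\begin{equation}\label{bounds}
\sup_t\|u(t)\|_k\leq C_0\|f\|_{\Sigma^k}\qtq{and}\sup_t\|u(t)-e^{it\Delta}f\|_{k-2}\lesssim\|f\|_{\Sigma^k}^{p+1}.
\end{equation}
The map $f\mapsto u$ is Lipschitz from $L^2$ to $L_t^\infty L_x^2$, and the limit $S(f)=\lim_{t\to\infty}e^{-it\Delta}u(t)$ exists in $\Sigma^{k-2}$.
\end{theorem}

\begin{proof}
Let $\eps=\|f\|_{\Sigma^k}$ and $\|u\|_{X^k}=\sum_{|\alpha|\leq k}\|Z^\alpha u\|_X$. We first work on $[-T,T]$. Given $\tilde u\in C_t\Sch$, smooth in $t$, with $\|\tilde u\|_{X^k}\leq C_0\eps$, let $u$ solve the linear problem
\[
Lu=\N(\tilde\bu,\nabla^2u),\qquad u(-T)=e^{-iT\Delta}f.
\]
If $\mathcal M$ is any smooth function with $\mathcal M(e^{i\vartheta}U)=e^{i\vartheta}\mathcal M(U)$, then $ix_l\mathcal M(U)=D\mathcal M(U)[ix_lU]$. Hence $Z\mathcal M(U)=D\mathcal M(U)[ZU]$ for every $Z$. The right-hand side is again an equivariant function of $(U,ZU)$, so the usual higher-order chain rule holds for $Z^\alpha\N$.

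It follows that, for $|\alpha|\leq k$, the function $(i\partial_t+g(\tilde\bu):\nabla^2)Z^\alpha u$ is a sum of terms
\[
\mathcal B\cdot\nabla Z^\beta w+\mathcal CZ^\beta w,\qquad w\in\{u,\tilde u\},\quad|\beta|\leq k.
\]
Here we have singled out the factor carrying the most vector fields. The remaining factors carry at most $k/2+2$ each, and together they vanish to order at least $p$. Each term is at most linear in $u$. For $k$ large, \eqref{decay}, \eqref{XY}, and Lemma~\ref{L:Doi} give
\[
\|u\|_{X^k}\leq C\eps+C(C_0)\eps^p\bigl(\eps+\|u\|_{X^k}\bigr).
\]
Thus $\|u\|_{X^k}\leq C_0\eps$ if $C_0=4C$ and $\eta$ is small.

The difference of two outputs solves an equation $(i\partial_t+G:\nabla^2)w=\mathcal B\cdot\nabla\tilde w+\mathcal C\tilde w$, where $\tilde w$ is the difference of the inputs and the coefficients are $(C\eps^p,n_0)$-small. So $\tilde u\mapsto u$ is a contraction in $X$. Iterating from $\tilde u=0$, we obtain a solution on $[-T,T]$ with $\|u(t)\|_k\leq C_0\eps$.

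By \eqref{decay} and the chain rule, $\|Lu(t)\|_{k-2}\lesssim\eps^{p+1}\jt^{-2}$. Hence
\[
\|u(t)-e^{it\Delta}f\|_{k-2}\lesssim\eps^{p+1}\int_{-\infty}^t\langle s\rangle^{-2}\,ds,
\]
uniformly in $T$. A subsequential limit as $T\to\infty$ gives a global solution satisfying \eqref{bounds}. The bound on $Lu$ also shows that $S(f)$ exists. Finally, the difference of two such solutions is annihilated by a $(C\eta^p,n_0)$-small operator \eqref{P}. Lemma~\ref{L:Doi} with $t_0\to-\infty$ gives uniqueness and the Lipschitz bound.
\end{proof}

\section{Reduction to an integral equation}\label{S:Reduction}

Fix two admissible pairs and set $H=\N_1-\N_2$. We abbreviate $H(\bu,\nabla^2u)$ to $H(u)$. We also fix an integer $m\geq2$, which will be chosen in Section~\ref{S:Deconvolution} depending only on $d$ and $D$, and take $k$ large depending on $d$ and $m$.

The first proposition is an exact substitute for the Born approximation.

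\begin{proposition}\label{P:identity}
Let $(f,\phi)$ be an experiment, and put $u_0=e^{it\Delta}f$ and $v_0=e^{it\Delta}\phi$. Let $r$ be small, and let $u$ be the solution of the first equation with incoming state $rf$. If the two outcomes at amplitude $r$ agree, then there is a function $v$ such that
\begin{equation}\label{identity}
\Re\iint H(u)\,\bar v\,dx\,dt=0
\end{equation}
and
\begin{equation}\label{close}
\|r^{-1}u-u_0\|_{C^m(\R^{1+d})}+\|v-v_0\|_{C^m(\R^{1+d})}+\|v-v_0\|_{L_t^\infty L_x^2}\lesssim r^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $u_2$ be the solution of the second equation with incoming state $rf$, and let $w=u-u_2$. Then
\[
i\partial_tw+g_2(\bu):\nabla^2w-\bigl[\N_2(\bu,\nabla^2u_2)-\N_2(\bu_2,\nabla^2u_2)\bigr]=H(u).
\]
By the Fundamental Theorem of Calculus, this has the form $Pw=H(u)$ with $P$ as in \eqref{P}. The adjoint $P^*$ with respect to $\Re\iint w\bar v$ has the same form. Let $j=2m+d+4$. For $k$ large, \eqref{decay} and \eqref{bounds} show that $P^*$ is $(Cr^2,n_0+j)$-small.

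If $d=1$, let $\phi_r=\phi$. If $d\geq2$, let
\[
\phi_r=-\tfrac{i}{2r}\,\mu(-i\nabla)\bigl[S_1(rf)+S_2(rf)\bigr].
\]
In both cases $\phi_r=\phi+O(r^2)$ in $H^j$. Moreover, $\Im\langle S_1(rf)-S_2(rf),\phi_r\rangle$ is a multiple of the difference of the outcomes, and so it vanishes.

Let $v$ be the solution of $P^*v=0$ with final state $\phi_r$ given by Lemma~\ref{L:final}. Then
\[
\Re\langle H(u),v\rangle=\Re\langle Pw,v\rangle-\Re\langle w,P^*v\rangle=-\tfrac{d}{dt}\Im\langle w,v\rangle.
\]
The quantity $\Im\langle w,v\rangle$ tends to zero as $t\to-\infty$, and tends to $\Im\langle S_1(rf)-S_2(rf),\phi_r\rangle=0$ as $t\to\infty$. This proves \eqref{identity}. For spatial derivatives, \eqref{close} follows from \eqref{bounds}, Lemma~\ref{L:final}, and Sobolev embedding. Time derivatives are then estimated from the equations, at a cost of two spatial derivatives each.
\end{proof}

\subsection{The Taylor series}
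By gauge invariance, the Taylor series of $H$ consists of terms $H_n$ of degree $n+1$ in $u$ and its derivatives, and of degree $n$ in $\bar u$ and its derivatives, where $n\geq p/2$. Second derivatives of $\bar u$ do not occur. For any such polynomial, define
\[
B(H_n;f,\phi)=\Re\iint H_n(e^{it\Delta}f)\,\overline{e^{it\Delta}\phi}\,dx\,dt.
\]

\begin{lemma}\label{L:symbol}
If $H_n\neq0$, then $B(H_n;f,\phi)\neq0$ for some experiment.
\end{lemma}

\begin{proof}
Let $\Pi(\xi_0,\dots,\xi_n;\eta_1,\dots,\eta_n)$ be the symbol of $H_n$, symmetrized in each group of variables. It is a nonzero polynomial, and it is affine in $\eta_1$. Put
\[
\eta_0=\sum_{j=0}^n\xi_j-\sum_{j=1}^n\eta_j\qtq{and}\Omega=\sum_{j=0}^n\bigl(|\eta_j|^2-|\xi_j|^2\bigr).
\]
Suppose that $\xi_0=-\xi_1\neq0$ and that all the remaining variables except $\eta_1$ vanish. Then $\Omega=0$ defines a sphere of positive radius in $\eta_1$, and this persists under small perturbations. Choose a perturbation for which $\Pi$ is a nonzero affine function of $\eta_1$. Such a function cannot vanish on the whole sphere. We thus find a point at which $\Omega=0$, $\nabla_{\eta_1}\Omega\neq0$, and $\Pi\neq0$. If $d\geq2$, there are infinitely many choices of $\eta_1$, so we may also arrange that $\eta_0$ differs from all the other frequencies.

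Suppose that $B$ vanishes for all experiments. We claim that
\begin{equation}\label{complexB}
\iint H_n(e^{it\Delta}f')\,\overline{e^{it\Delta}f''}\,dx\,dt=0
\end{equation}
whenever $\widehat{f'}$ is supported near the frequencies $\xi_0,\dots,\xi_n,\eta_1,\dots,\eta_n$ and $\widehat{f''}$ is supported near $\eta_0$. For $d=1$, take $f=f'$ and $\phi=f''$ or $if''$. For $d\geq2$, choose $\mu$ equal to $1$ on the support of $\widehat{f''}$ and to $0$ on that of $\widehat{f'}$. Take $f=f'+\delta f''$, so that $\phi=-i\delta f''$, and differentiate at $\delta=0$. Doing the same with $if''$ proves the claim.

Polarizing \eqref{complexB} in $f'$, we find
\[
\int\Pi\,\delta(\Omega)\prod_{j=0}^n\chi_j(\xi_j)\chi_j'(\eta_j)\,d\xi_0\cdots d\xi_n\,d\eta_1\cdots d\eta_n=0
\]
for all nonnegative bump functions $\chi_j,\chi_j'$ supported near the chosen frequencies. Near our point, $\delta(\Omega)$ is a positive measure and $\Pi$ is close to a nonzero constant. This is a contradiction.
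\end{proof}

\begin{proposition}\label{P:Taylor}
If two admissible pairs have the same outcomes for every experiment at all small amplitudes, then they have the same Taylor series at $z=0$. For pairs of degree $D$, a finite list of experiments depending only on $d$ and $D$ suffices.
\end{proposition}

\begin{proof}
Suppose that $H_n$ is the first nonzero term in the Taylor series of $H$. By \eqref{decay} and \eqref{bounds},
\[
H(u)=r^{2n+1}H_n(u_0)+O(r^{2n+3})\quad\text{in }L_t^1L_x^2.
\]
Dividing \eqref{identity} by $r^{2n+1}$ and sending $r\to0$ gives $B(H_n;f,\phi)=0$. This contradicts Lemma~\ref{L:symbol}.

For pairs of degree $D$, the term $H_n$ lies in a real vector space $\mathcal H_n$ whose dimension is at most some $N=N(d,D)$. Indeed, once the differentiated factors of a monomial are fixed, its powers of $u$ and $\bar u$ are determined by $n$. We parametrize $N$-tuples of experiments by the Fr\'echet space of $N$-tuples of pairs $(f,\phi)$ if $d=1$, and of pairs $(f,\mu)$ if $d\geq2$. By Lemma~\ref{L:symbol}, some $N$-tuple of functionals $B(\,\cdot\,;f,\phi)$ is injective on $\mathcal H_n$. A corresponding minor is a nonzero continuous polynomial on the parameter space, so it is nonzero on a dense open set. By the Baire category theorem, a single $N$-tuple works for all $n$.
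\end{proof}

\subsection{Polar form}
From now on, both pairs have degree $D$ and have the same Taylor series. Let $\mathcal V$ be the real vector space of triples $(\Psi,\gamma,\A)$, where $\Psi\in\R$, $\gamma$ is a real symmetric traceless matrix, and $\A(\xi,\zeta)$ is a complex polynomial of degree at most $D$ on $\R^d\times\R^d$. Let $M=\dim\mathcal V$.

Given $u$ and $v$ as in Proposition~\ref{P:identity}, write $u=e^{a+i\theta}$ where $u\neq0$, and set $V=r^{-1}u\bar v$. Define
\begin{equation}\label{Phi}
\Phi[\Psi,\gamma,\A]=\Re\Bigl\{\Psi\bigl[i\partial_tV+\partial_j\partial_l(g_1^{jl}V)\bigr]+\bigl[\gamma:\nabla^2(a+i\theta)+\A(\nabla a,\nabla\theta)\bigr]V\Bigr\}.
\end{equation}
We use the basis of $\mathcal V$ consisting of $\Psi=1$, a basis of the traceless matrices, and the monomials $\xi^\alpha\zeta^\beta$ and $i\xi^\alpha\zeta^\beta$. Let $\Phi_1,\dots,\Phi_M$ be the corresponding functions \eqref{Phi}. We assign them the \emph{orders}
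\[
\nu_\ell=\tfrac{d+1}2+\bigl\lceil\tfrac{|\alpha|}2\bigr\rceil\quad\text{for the monomials},\qquad\nu_\ell=\tfrac{d+1}2\quad\text{otherwise}.
\]

\begin{proposition}\label{P:polar}
There is a flat $\mathcal V$-valued function $h=(h_1,\dots,h_M)$, depending only on the two equations, such that \eqref{identity} is equivalent to
\begin{equation}\label{system}
\sum_{\ell=1}^M\iint h_\ell(a)\,\Phi_\ell\,dx\,dt=0.
\end{equation}
If $h$ vanishes on $(-\infty,b]$, then the two pairs agree for $|u|\leq e^b$.
\end{proposition}

\begin{proof}
Regard $g_1$ and $g_2$ as functions of $a$, for $a$ negative enough that $g_1>0$. We have
\[
\nabla u=u\nabla(a+i\theta)\qtq{and}\nabla^2u=u\bigl[\nabla^2(a+i\theta)+(\nabla a+i\nabla\theta)^{\otimes2}\bigr].
\]
Gauge invariance therefore gives
\[
u^{-1}H(u)=(g_2-g_1):\nabla^2(a+i\theta)+\A_0(a;\nabla a,\nabla\theta),
\]
where
\[
\A_0(a;\xi,\zeta)=e^{-a}(F_1-F_2)\bigl(e^a,e^a(\xi+i\zeta)\bigr)+(g_2-g_1):(\xi+i\zeta)^{\otimes2}.
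\]
As the Taylor series agree, $g_2-g_1$ and the coefficients of $\A_0$ are flat. Decompose
\[
g_2-g_1=\psi g_1+\gamma\qtq{with}\tr\gamma=0,\qtq{and set}\Psi(a)=\int_{-\infty}^a\psi.
\]

Dividing the first equation by $u$ and taking imaginary parts, we get
\[
\partial_ta+g_1:\nabla^2\theta=\mathcal P(a;\nabla a,\nabla\theta).
\]
Here $\mathcal P$ is a polynomial of degree at most $D$ whose coefficients, with all their derivatives, are $O(e^{-a})$. Consequently,
\[
\psi g_1:\nabla^2(a+i\theta)=(g_1:\nabla^2-i\partial_t)\bigl[\Psi(a)\bigr]-\psi'g_1:(\nabla a)^{\otimes2}+i\psi\mathcal P.
\]
Let $\A=\A_0-\psi'g_1:\xi^{\otimes2}+i\psi\mathcal P$ and $h=(\Psi,\gamma,\A)$. This function is flat.

Now write $H(u)\bar v=r\,u^{-1}H(u)\,V$ and integrate by parts in the term containing $\Psi(a)$. This is legitimate because $\Psi(\log|u|)$ is a smooth function of $u$ vanishing to infinite order at $u=0$, while $u\in L^6_{t,x}$ and $V$ is bounded in $C^2$. We obtain \eqref{system}, with integrands that vanish where $u=0$.

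Finally, if $h=0$ on $(-\infty,b]$, then $\psi=0$ and $\gamma=0$ there, so $g_1=g_2$. It follows that $\A_0=0$, and so $F_1=F_2$.
\end{proof}

\section{Deconvolution}\label{S:Deconvolution}

We now specialize to the Gaussian data
\begin{equation}\label{Gauss}
f(x)=\exp\bigl\{-\tfrac12x\cdot Ax+i\zeta\cdot x\bigr\}.
\end{equation}
Here $\zeta\in\R^d$, and $A=A_1+iA_2$ is close to $I$, with $A_1,A_2$ real and symmetric and $\tr A_2=0$. If $d\geq2$, we also require $A_2\neq0$. Let $u_0=e^{it\Delta}f$ and $\tau_0=-\log|u_0|$.

\begin{lemma}\label{L:Gauss}
The function $\tau_0$ has exactly one critical point. It is a nondegenerate minimum at the origin, with value zero. For some $C$,
\[
\jt+|x|\lesssim e^{C\tau_0}\qtq{and}|\partial_{t,x}^\alpha\log u_0|\lesssim e^{C\tau_0}\quad\text{for }1\leq|\alpha|\leq m.
\]
Outside any neighborhood of the origin, $|\nabla_{t,x}\tau_0|\gtrsim e^{-C\tau_0}$.
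\end{lemma}

\begin{proof}
With $y=x-2t\zeta$ and $W(t)=(A^{-1}+2it)^{-1}$, we have
\[
u_0=e^{i\zeta\cdot x-i|\zeta|^2t}\det(I+2itA)^{-1/2}\exp\{-\tfrac12y\cdot Wy\}.
\]
Thus $\tau_0=\tau_1(t)+\frac12y\cdot(\Re W)y$, where $\tau_1(0)=0$ and $\tau_1'=-\Im\tr W$. Note that $\Re W=W^*(\Re A^{-1})W\approx\jt^{-2}I$.

For $A=I$ we have $\tau_1'=2dt/(1+4t^2)$. In general, $\tau_1'$ differs from this by a function that vanishes at $t=0$, because $\tr A_2=0$, and that is $O(|A-I|\jt^{-2})$ together with its derivative. Hence $\tau_1'(t)/t\approx\jt^{-2}$ for $A$ close to $I$. This gives the assertion about critical points and the first bound. The second follows because the derivatives of $\log u_0$ grow at most polynomially.

If $|y|\geq1$, then $|\nabla\tau_0|\gtrsim\jt^{-2}$. If $|y|\leq1$ and $|t|$ is large, then the $t$-derivative at fixed $y$ is $\tau_1'+O(t^{-2})$, which has size $|t|^{-1}$. The remaining region is compact.
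\end{proof}

Given an experiment $(f,\phi)$ with $f$ as in \eqref{Gauss}, let $\Phi_\ell^0$ be defined by \eqref{Phi} with $u=u_0$, $V=u_0\bar v_0$, and $g_1=I$. For a monomial, $\Phi^0_\ell$ vanishes to order $|\alpha|$ at the origin, since $\nabla a$ vanishes there. By Laplace's method, the limits
\begin{equation}\label{c}
c_\ell(f,\phi)=\lim_{N\to\infty}N^{\nu_\ell}\iint e^{-N\tau_0}\Phi_\ell^0\,dx\,dt
\end{equation}
exist. The next proposition shows that these leading coefficients separate all the unknowns.

\begin{proposition}\label{P:elliptic}
There are experiments $(f_i,\phi_i)$, $1\leq i\leq M$, with $f_i$ of the form \eqref{Gauss}, for which the matrix $\bigl(c_\ell(f_i,\phi_i)\bigr)_{i,\ell}$ is invertible.
\end{proposition}

\begin{proof}
We first show that, for each such $f$, the values $\partial^\alpha\phi(0)$ with $|\alpha|\leq2$ can be prescribed arbitrarily. This is clear if $d=1$. Suppose it fails for some $d\geq2$. Then there is a nonzero complex polynomial $\Pi$ such that $\int\mu\Re(\Pi\hat f)\,d\xi=0$ for all real $\mu$. Hence $\Re(\Pi\hat f)\equiv0$, and $\hat f/\overline{\hat f}$ is a rational function. But it is a constant multiple of $\exp\{-i(\xi-\zeta)\cdot(\Im A^{-1})(\xi-\zeta)\}$, and $\Im A^{-1}\neq0$. This is a contradiction.

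It now suffices to show that if $(\Psi,\gamma,\A)\in\mathcal V$ has coordinates $y_\ell$ and $\sum y_\ell c_\ell(f,\phi)=0$ for all these experiments, then $(\Psi,\gamma,\A)=0$.

At the origin, $u_0=1$, $\nabla\theta=\zeta$, and $\nabla^2(a+i\theta)=-A$. Let $\mathsf H$ be the space-time Hessian of $\tau_0$ there; its spatial block is $A_1$. Let $\mathsf Y$ be a centered Gaussian vector in $\R^{1+d}$ with covariance $\mathsf H^{-1}$, and let $\Xi$ be the spatial part of $-\mathsf H\mathsf Y$. Then $\Xi$ has covariance $A_1$. Gaussian integration by parts gives, for every polynomial $\Pi$,
\begin{equation}\label{Stein}
\E\bigl[\Pi(\Xi)\,\mathsf Y\cdot\nabla_{t,x}V(0)\bigr]=-\E\bigl[\nabla\Pi(\Xi)\bigr]\cdot\nabla V(0).
\end{equation}
The time derivative of $V$ does not appear on the right.

We substitute $(t,x)=N^{-1/2}\mathsf Y$ in \eqref{c}, so that $\nabla a=N^{-1/2}\Xi$ to leading order. Split $\A=\A_e+\A_o$ into its even and odd parts in $\xi$. Up to a common positive factor, the contributions to $\sum y_\ell c_\ell$ are:
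\begin{align*}
\Psi:&\quad\Psi\Re\bigl(i\partial_tV+\Delta V\bigr)(0),\\
\gamma\text{ and }\A_e:&\quad\Re\Bigl\{\bigl[\E\A_e(\Xi,\zeta)-\gamma:A\bigr]\overline{\phi(0)}\Bigr\},\\
\A_o:&\quad-\Re\Bigl\{\E\bigl[\nabla_\xi\A_o(\Xi,\zeta)\bigr]\cdot\overline{\nabla\phi(0)}\Bigr\},\qtq{provided}\phi(0)=0.
\end{align*}
The last line uses \eqref{Stein}.

We also use the following fact: an even polynomial whose mean vanishes for an open set of covariances $A_1$ is zero. Indeed, the mean is a polynomial in $A_1$, so it vanishes for all $A_1\geq0$. Taking $A_1=\xi\otimes\xi$ shows that each homogeneous part vanishes at $\xi$.

First take $\phi(0)=0$, $\nabla\phi(0)=0$, and $\Delta\phi(0)=1$. Since $i\partial_tV=u_0\Delta\bar v_0-\bar v_0\Delta u_0$, the first line equals $2\Psi$. The others vanish, so $\Psi=0$.

Next take $\phi(0)=0$ and $\nabla\phi(0)$ arbitrary. Then $\E\nabla_\xi\A_o(\Xi,\zeta)=0$ for all $\zeta$ and all $A_1$ near $I$. Hence $\nabla_\xi\A_o=0$, and so $\A_o=0$.

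Finally take $\phi(0)$ arbitrary. Then $\E\A_e(\Xi,\zeta)=\gamma:A$. The left-hand side does not depend on $A_2$, so the traceless matrix $\gamma$ vanishes. (If $d=1$, it vanishes by definition.) It follows that $\A_e=0$.
\end{proof}

We turn to the nonlinear solutions. Fix an integer $n>\max_\ell\nu_\ell$.

\begin{proposition}\label{P:kernel}
Let $m$ be sufficiently large depending on $d$ and $D$. Fix an experiment with $f$ as in \eqref{Gauss}. There exist $\sigma,C>0$ such that the following holds for all small $r$. Let $u,v$ be as in Proposition~\ref{P:identity}, and let $b=\log\|u\|_{L^\infty_{t,x}}$. There are functions $\kappa_\ell\in C^{n+1}([0,\infty))$ such that, for every flat scalar function $h$,
\begin{equation}\label{kernel}
\biggl|\iint h(a)\Phi_\ell\,dx\,dt-\int_0^\infty\kappa_\ell(\tau)\tau^{\nu_\ell-1}h(b-\tau)\,d\tau\biggr|\leq C\sup_{a\leq(1+\sigma)b}e^{-Ca}|h(a)|.
\end{equation}
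They satisfy $|\kappa_\ell^{(l)}(\tau)|\leq Ce^{C\tau}$ for $l\leq n+1$, and $\Gamma(\nu_\ell)\kappa_\ell(0)\to c_\ell(f,\phi)$ as $r\to0$.
\end{proposition}

\begin{proof}
By \eqref{close}, $b=\log r+O(r^2)$. Regard $\tau=b-a\geq0$ as a function of $(t,x)$. Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and split
\[
\Phi_\ell=\chi_r\Phi_\ell+(1-\chi_r)\Phi_\ell,\qtq{where}\chi_r=\chi\bigl(\tau/(\sigma|b|)\bigr).
\]

On the support of $1-\chi_r$ we have $a\leq(1+\sigma)b$. By \eqref{close} and \eqref{Phi}, $|\Phi_\ell|\lesssim r^{-1}|u|^{-D}$. By \eqref{decay} and \eqref{bounds}, $\iint|u|^6\lesssim r^6$. Thus $\iint e^{(D+6)a}|\Phi_\ell|\lesssim1$, and the second piece is bounded by the right-hand side of \eqref{kernel}.

For $\sigma<\frac12$ and $r$ small, \eqref{close} shows that $\chi_r$ is supported in the region $\{\tau_0\leq3\sigma|b|\}$. There, \eqref{close} and Lemma~\ref{L:Gauss} show that $u/(ru_0)-1$ and its derivatives up to order $m$ are $O(r^2e^{C\tau_0})$. Given any fixed $C'$, we can choose $\sigma$ so small that this is $O(re^{-C'\tau_0})$ throughout the region. Hence $\tau$ inherits the conclusions of Lemma~\ref{L:Gauss} in this region, uniformly in $r$. Its only critical point is a nondegenerate minimum $o_r$ with value zero, and $o_r\to0$ as $r\to0$. Moreover, the derivatives of $\chi_r\Phi_\ell$ up to order $m-2$ are $O(e^{C\tau})$, and $\Phi_\ell\to\Phi_\ell^0$ in $C^{m-2}$ near the origin.

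Define $\kappa_\ell(\tau)\tau^{\nu_\ell-1}$ to be the density of the push-forward of $\chi_r\Phi_\ell\,dx\,dt$ under $\tau$. Then \eqref{kernel} holds. It remains to estimate $\kappa_\ell$.

Near $o_r$, the Morse lemma provides coordinates $y\in\R^{1+d}$ in which $\tau=|y|^2$, with uniform $C^{m-2}$ bounds. For $\tau$ less than a small constant, the density is therefore
\[
\tfrac12\tau^{\frac{d+1}2-1}\int_{\mathbb S^d}\tilde\Phi_\ell(\sqrt\tau\,e)\,de,
\]
where $\tilde\Phi_\ell$ is $\Phi_\ell$ times the Jacobian. The spherical integral is an even $C^{m-3}$ function of $\sqrt\tau$. Hence it is a function of $\tau$ with $\lfloor(m-3)/2\rfloor$ uniformly bounded derivatives. For a monomial, $\tilde\Phi_\ell$ vanishes to order $|\alpha|$ at $y=0$, since $\nabla a(o_r)=0$. By evenness, the spherical integral is then $O(\tau^{\lceil|\alpha|/2\rceil})$. For $m$ large, this gives the bounds on $\kappa_\ell$ near $\tau=0$.

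It also gives
\[
\Gamma(\nu_\ell)\kappa_\ell(0)=\lim_{N\to\infty}N^{\nu_\ell}\iint e^{-N\tau}\chi_r\Phi_\ell\,dx\,dt.
\]
This coefficient depends continuously on finitely many derivatives of $\tau$ and $\Phi_\ell$ at $o_r$. So it converges to \eqref{c} as $r\to0$.

Away from $\tau=0$, let $\mathsf X=\nabla_{t,x}\tau/|\nabla_{t,x}\tau|^2$. Integration by parts shows that the $l$-th derivative of the density is the push-forward of $\mathsf D^l(\chi_r\Phi_\ell)$, where $\mathsf Dw=\operatorname{div}_{t,x}(w\mathsf X)$. This function is $O(e^{C\tau})$, and its support meets $\{\tau\leq s\}$ in a set of volume $O(e^{Cs})$. Thus, for $l\leq n+2$, the $l$-th derivative of the density has $L^1$ norm $O(e^{Cs})$ on $[s,s+1]$. The pointwise bounds for $l\leq n+1$ follow.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{T2}]
The list consists of the experiments from Propositions~\ref{P:Taylor} and~\ref{P:elliptic}. It depends only on $d$ and $D$. Suppose that the outcomes agree for $0<r<r_0\leq r_*$. By Proposition~\ref{P:Taylor}, the two pairs have the same Taylor series, so Proposition~\ref{P:polar} provides a flat function $h$.

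For the $i$-th experiment of Proposition~\ref{P:elliptic}, let $b_i(r)$ be the logarithm of the maximum of $|u|$. This is continuous in $r$, by the Lipschitz bound in Theorem~\ref{T:scatter} and interpolation. It also satisfies $b_i(r)=\log r+O(r^2)$. If $r_*$ is small, then for each $b\leq b_0:=\log(r_0/2)$ we can choose $r<r_0$ with $b_i(r)=b$. Let $\kappa_{i\ell}(b;\cdot)$ be the kernels that Proposition~\ref{P:kernel} provides for this $r$.

Combining \eqref{system} and \eqref{kernel} yields \eqref{Abel}. For $r_*$ small, the matrix $\kappa(b;0)$ is uniformly close to the invertible matrix $\bigl(c_\ell(f_i,\phi_i)/\Gamma(\nu_\ell)\bigr)$. Lemma~\ref{L:Abel} therefore gives $h=0$ on $(-\infty,b_0]$. By Proposition~\ref{P:polar}, the two pairs agree for $|u|\leq r_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Apply Theorem~\ref{T2} with $r_0=\eta/\max\|f\|_{\Sigma^k}$, where the maximum is taken over the list of experiments.
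\end{proof}

\section{Changes of the unknown}\label{S:gauge}

We reduce \eqref{qls2} to \eqref{qls} by passing to isothermal coordinates in the $u$-plane. A similar device is used for the Euler--Korteweg system in \cite{BDD}.

The maps \eqref{gauge} form a group of germs of diffeomorphisms at $u=0$. By the chain rule for $Z$, they preserve smallness of $\sup_t\|u(t)\|_k$. By \eqref{decay}, they satisfy $\|T(u(t))-u(t)\|_{L^2}\to0$ as $t\to\pm\infty$. Thus they preserve the asymptotic states.

\begin{proof}[Proof of Corollary~\ref{C:gauge}]
Given \eqref{qls2}, define, for small $\lambda$,
\begin{equation}\label{varphi}
c(\lambda)=\sqrt{1-\lambda^2|\beta(\lambda)|^2},\qquad\varphi'=\frac{\beta}{1+c-\lambda\beta},\qquad\varphi(0)=0.
\end{equation}
The resulting map $T$ has the form \eqref{gauge}. Since $\partial_uT=e^\varphi(1+\lambda\varphi')$ and $\partial_{\bar u}T=e^\varphi\varphi'u^2$, it satisfies $(1+c)\partial_{\bar u}T=\beta u^2\partial_uT$. Comparing the coefficients of $w$ and $\bar w$, we find
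\[
DT(u)\bigl[i(w+\beta u^2\bar w)\bigr]=ic\,DT(u)[w]\qtq{for all}w\in\C.
\]
Applying this with $w=g:\nabla^2u$ shows that $U=T(u)$ solves
\[
i\partial_tU+c\,g:\nabla^2U=c\,g^{jl}D^2T(u)[\partial_ju,\partial_lu]-iDT(u)[iF].
\]
Expressed in terms of $U$, and cut off away from $U=0$, this is an admissible equation of finite degree. We call it the \emph{normal form} of \eqref{qls2}.

It follows that \eqref{qls2} has a small-data scattering map, equal to that of its normal form. If two such maps agree near zero, then the normal forms agree near $U=0$ by Theorem~\ref{T}. Hence $T_2^{-1}\circ T_1$ transforms the first equation into the second. The converse holds because the maps \eqref{gauge} preserve asymptotic states.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:EK}]
Equation \eqref{EK} has the form \eqref{qls2} with $g=(1+\lambda K)I$ and $\beta=K/(1+\lambda K)$. By \eqref{varphi}, its normal form has metric $\tilde g(\Lambda)I$, where $\Lambda=|U|^2=e^{2\varphi}\lambda$ and
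\[
\tilde g(\Lambda)=\sqrt{1+2\lambda K(\lambda)}=1+2\lambda\varphi'(\lambda)=\frac{d\log\Lambda}{d\log\lambda}.
\]
Since $\Lambda/\lambda\to1$ as $\lambda\to0$, we obtain
\[
\log\lambda=\log\Lambda+\int_0^\Lambda\Bigl(\frac1{\tilde g(s)}-1\Bigr)\frac{ds}s.
\]
The scattering map determines the normal form near zero, and so it determines $\lambda$ as a function of $\Lambda$. It therefore determines $K$, then $T$, and finally $\rho$.
\end{proof}

\end{document}
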